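# Boundary expansions of every order for nonlocal parabolic equations, with sharp kernel regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a symmetric stable operator of order $2s$ with angular density $a$. Ros-Oton and Vivas proved that solutions of $\partial_tu+Lu=f\in C^\gamma$ with zero exterior data satisfy $u/d^s\in C^{s+\gamma}$, provided $\gamma<s$, the domain is $C^{2+\gamma}$ and $a\in C^{1+\gamma}$. We prove a boundary expansion of order $s+\gamma$ for $u/d^s$ for every nonresonant $\gamma>0$. It requires only a $C^{1+s+\gamma}$ domain and $a\in C^\alpha$ with $\alpha>\max\{2\gamma-1,\gamma-s\}$. We show that this threshold cannot be lowered. We also compute the leading singular terms, which contain logarithms exactly when $s$ is rational with even denominator.

## 1. Introduction

Let $s\in(0,1)$ and
$$Lu(x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(u(x)-u(x+y)\big)K(y)\,dy,\qquad K(y)=\frac{a(y/|y|)}{|y|^{n+2s}},$$
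where $a$ is even and $0<\lambda\le a\le\Lambda$. The symbol of $L$ is $A(\xi)=\int(1-\cos \xi\cdot y)K(y)\,dy$. We study
$$\partial_tu+Lu=f\ \text{ in }(-1,0]\times(\Omega\cap B_1),\qquad u=0\ \text{ in }(-1,0]\times(B_1\setminus\Omega).\tag{1.1}$$
Solutions are bounded in $(-1,0]\times\mathbb R^n$, continuous in $Q_1=(-1,0]\times B_1$, and satisfy the equation in distributions. We write $d$ for the distance to $\Omega^c$, smoothed away from $\partial\Omega$ as usual. Throughout,
$$\gamma>0,\qquad\beta=s+\gamma,\qquad b=2s+\gamma,\qquad Q=(-\tfrac12,0]\times(\overline\Omega\cap B_{1/2}).$$

### Previous results

Fernández-Real and Ros-Oton [FR1] proved $u/d^s\in C^{s-\varepsilon}_x$ for bounded $f$ in $C^{1,1}$ domains. Ros-Oton and Vivas [RV] proved
$$\|\partial_tu\|_{C^{\gamma/2s,\gamma}_{t,x}(Q)}+\|u/d^s\|_{C^{\beta/2s,\beta}_{t,x}(Q)}\le CC_0\tag{1.2}$$
for $\gamma<s$, $\beta\ne1$, $\partial\Omega\in C^{2+\gamma}$ and $a\in C^{1+\gamma}$. There $C_0=\|u\|_{C_t^{\gamma/2s}L^\infty_x}+\|f\|_{C^{\gamma/2s,\gamma}_{t,x}}$.

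Grubb [G2] showed that, even for smooth data, the regularity of $u/d^s$ cannot in general exceed order $2s$. For smooth kernels and domains she also reached order $2s$, in the Zygmund sense, for the resolvent equation. Kukuljan [Ku] treated moving domains, with expansions of $u$ of order at most $3s$. Svinger and Weidner [SW] treated much more general kernels in $C^{1,\varepsilon}$ domains, with expansions of $u$ of order below $2s$.

For the elliptic equation, $u/d^s\in C^\beta$ is known at all orders. See Grubb [G1] for smooth data, Abatangelo and Ros-Oton [AR] for $\partial\Omega\in C^{1+\beta}$ and $a\in C^{2\beta+3}$, and also [RS2, AG]. A finite expansion in fractional powers of $d$ for a semilinear elliptic problem appears in [De].

### Setting

Let $\Omega=\{\rho>0\}$, where $\rho(x)=x_n-\phi(x')$ and $\phi(0)=0$. We assume
$$\nabla\phi\in C^{\beta}(\mathbb R^{n-1}),\qquad \gamma,\beta\notin\mathbb N_0+2s\mathbb N_0,\tag{1.3}$$
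$$a\in C^\alpha(S^{n-1}),\qquad \alpha\ge0,\qquad\alpha>\alpha_*:=\max\{2\gamma-1,\ \gamma-s\}.\tag{1.4}$$
Here and below **$C^0$ means $L^\infty$**. Every $C^{1+\beta}$ domain has this form locally. Put
$$C_0=\|u\|_{C_t^{\gamma/2s}L_x^\infty}+\|u\|_{L_t^\infty C_x^{(\gamma-\alpha)_+}}+\|f\|_{C_t^{\gamma/2s}L^\infty_x}+\sum_{0\le 2si<\gamma}\|\partial_t^if\|_{L^\infty_tC_x^{\gamma-2si}}.$$
The norms of $u$ are taken over $(-1,0]\times\mathbb R^n$, and those of $f$ over $(-1,0]\times(\Omega\cap B_1)$. Under the hypotheses of [RV], conditions (1.3) and (1.4) hold and $C_0$ is equivalent to their constant.

Define a set $J$ and integers $l_j$ as follows, with $p/q$ in lowest terms.

| $s$ | $J$ | $l_j$ |
|---|---|---|
| irrational | $\mathbb N_0$ | $0$ |
| $p/q$, $q$ odd | $\{0,\dots,(q-1)/2\}$ | $0$ |
| $p/q$, $q$ even | $\mathbb N_0$ | $\lfloor 2j/q\rfloor$ |

For $j\in J$ we have $(2j-1)s\notin\mathbb Z$. For $j\in J\setminus\{0\}$ define the nonzero numbers
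$$M_j=\frac{\sin 2j\pi s}{\sin(2j-1)\pi s}\quad\text{if }2js\notin\mathbb Z,\qquad M_j=-\frac{\pi l_j}{\sin\pi s}\quad\text{if }2js\in\mathbb Z.$$

### Results

**Theorem 1.** *Assume (1.3) and (1.4). Let $u$ solve (1.1) with $C_0<\infty$, and put $U=u/\rho^s$. The following hold with $C$ depending only on $n,s,\gamma,\alpha,\lambda,\Lambda,\|a\|_{C^\alpha},\|\nabla\phi\|_{C^\beta}$.*

*(a) In $Q$,*
$$\|u\|_{C_t^{1+\gamma/2s}L^\infty_x}+\|U\|_{C_t^{\beta/2s}L^\infty_x}+\|\partial_tu\|_{L_t^\infty C_x^{\min\{\gamma,s\}}}\le CC_0.$$

*(b) For each $(t_0,x_0)\in Q$ with $x_0\in\partial\Omega$ there is a finite sum*
$$\Pi=\sum_{\substack{2s(i+j)+|\mu|+m<\beta\\ j\in J,\ 0\le l\le l_j}}c_{i\mu jml}\,(t-t_0)^i(x'-x_0')^\mu\,\rho^{m+2sj}(\log\rho)^l,$$
*with nonnegative integer indices and $|c_{i\mu jml}|\le CC_0$, such that*
$$|U-\Pi|\le CC_0\big(|x-x_0|+|t-t_0|^{1/2s}\big)^{\beta}\quad\text{in }Q.$$

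*(c) If $j\in J$ and $2sj<\beta$, the coefficient of $\rho^{2sj}(\log\rho)^{l_j}$ in $\Pi$ is*
$$\frac{\Gamma(1+s)}{\Gamma(1+(2j+1)s)}\cdot\frac{(-1)^j\,\partial_t^jU(t_0,x_0)}{M_1\cdots M_j\,A(\nabla\rho(x_0))^j}.$$

**Corollary 2.** *Under the same assumptions:*

*(i) If $\gamma<s$, then (1.2) holds. Thus (1.2) holds in $C^{1+s+\gamma}$ domains, for bounded measurable $a$ if $\gamma<\frac12$, and for $a\in C^{2\gamma-1+\varepsilon}$ otherwise.*

*(ii) If $\gamma>s$ and $s\neq\frac12$, then $\|u/d^s\|_{L^\infty_tC^{2s}_x(Q)}\le CC_0$. If $\gamma>s=\frac12$, then $u/d^s$ is not Lipschitz in $x$ near any boundary point where $\partial_tU\ne0$.*

*(iii) Suppose $a,\phi,f$ are smooth and $u\in C_t^\infty L_x^\infty$. If $s=p/q$ with $q$ even, then $u=d^s\,\Phi(t,x,d^{2s},d^p\log d)$ in $Q$ for some $\Phi\in C^\infty$. For every other $s$, $u=d^s\,\Phi(t,x,d^{2s})$ with $\Phi\in C^\infty$.*

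**Theorem 3.** *Let $n=2$, let $\gamma$ be as in (1.3), and let $0\le\alpha<\alpha_*$. There are a bounded $C^{1+\beta}$ domain $\Omega$ and operators $L^\ell$, $\ell\downarrow 0$, with smooth densities bounded in $C^\alpha$ and bounded away from zero, with the following property. The solutions of*
$$L^\ell u_\ell=1\ \text{ in }\Omega,\qquad u_\ell=0\ \text{ in }\Omega^c$$
*are bounded in $C^s(\mathbb R^2)$, but the bounds in Theorem 1(b) do not hold uniformly in $\ell$. In particular, $\|u_\ell/d^s\|_{C^\beta}$ is unbounded. If $\beta>1$, the domain is $C^\infty$.*

To my knowledge, the following are new:

- the parabolic expansion beyond the order $3s$, with its explicit singular terms;
- estimate (1.2) under the weaker hypotheses of Corollary 2(i);
- the threshold $\alpha_*$, even for stationary solutions.

The critical case $\alpha=\alpha_*$ and the values of $\gamma$ excluded in (1.3) are not treated.

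The blow-up scheme in Section 5 comes from [RS1, RS2], and working modulo polynomials comes from [AR]. The factorization in Section 3 is classical [Es, G1]. The main new ingredient is Proposition 5.

## 2. Preliminaries

Decreasing $\alpha$ slightly if necessary, we assume it is not a positive integer. This does not change $C_0$. Put $\bar\beta=\max\{1,\beta\}$. The inequality $\alpha>\alpha_*$ says that $\gamma+\bar\beta<\alpha+1+s$. We can therefore fix $\kappa$ and $\sigma$ with
$$\gamma<\kappa<\beta,\quad\lfloor\kappa\rfloor=\lfloor\gamma\rfloor,\quad\kappa+\bar\beta<\alpha+1+s,\quad 0<\sigma<s,\quad\kappa<\alpha+\sigma.\tag{2.1}$$

The quotient $\rho/d$ is positive and $C^\beta$ up to the boundary. For $\beta>1$ this holds because $\rho$ and $d$ are $C^{1+\beta}$ defining functions. For $\beta<1$, expanding $\rho$ at a nearest boundary point gives $|\nabla(\rho/d)|\le Cd^{\beta-1}$ a.e., which suffices.

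### Known estimates

We also use the following estimates on balls of radius $r\le1$. Rescaling such a ball to unit size does not increase $\|\nabla\phi\|_{C^\beta}$.

**(E)** Let $v\in L^\infty(\mathbb R^n)\cap C(B_1)$ vanish in $B_1\setminus\Omega$. Suppose $|v|\le1$ in $\mathbb R^n$ and $|Lv|\le1$ in $\Omega\cap B_1$.

- If $0\in\partial\Omega$, then $\|v\|_{C^s(B_{1/2})}+\|v/d^s\|_{C^\varepsilon(\overline\Omega\cap B_{1/2})}\le C$ for each $\varepsilon<s$ [RS3, Proposition 1.1 and Theorem 1.2].
- If $B_1\subset\Omega$, then $\|v\|_{C^\theta(B_{1/2})}\le C$ for $\theta<2s$, and also for $\theta=2s$ when $s\ne\frac12$ [RS1, Theorem 1.1].

**(P)** Solutions of (1.1) satisfy $\|u\|_{C^{1/2,s}_{t,x}}\le C(\|u\|_\infty+\|f\|_\infty)$ on compact subsets of $Q_1$.

The interior case of (P) is in [FR1, Theorem 1.3]. For the boundary case see [SW, Theorem 1.1]; in our setting it also follows from a barrier. Assume $|u|,|f|\le1$ and, after zooming in, that the boundary is nearly flat. Take a $C^{1,\varepsilon}$ domain $D$ with $\Omega\cap B_{3/4}\subset D\subset\Omega\cap B_1$. Let $Lw=1$ in $D$ and $w=0$ outside $D$, so that $0\le w\le Cd^s$ by (E). Let $\zeta\ge0$ be smooth, equal to $0$ on $[-\frac12,0]\times B_{1/2}$ and to $1$ outside $[-\frac34,0]\times B_{3/4}$. Comparison gives $|u|\le Cw+\zeta$. Hence $|u|\le Cd^s$ in the smaller cylinder, and the interior estimate on cylinders of radius $d/2$ yields (P).

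**(C)** Convolution with a function in $C_c^\alpha$ maps $C^{\theta'}_{\rm loc}$, $\theta'\geq0$, into $C^\theta_{\rm loc}$ for noninteger $0<\theta\le\alpha+\theta'$. In one dimension, it maps the distributions $\partial_z^l\big(\tau_+^z/\Gamma(1+z)\big)$ into $C^\theta_{\rm loc}$ for $0<\theta<\alpha+1+z$. Both facts follow from Littlewood–Paley decomposition, the second because these distributions lie locally in $B^{1+z-\varepsilon}_{1,\infty}$.

### Truncated operators

Fix $\psi\in C_c^\infty((\frac12,1))$ with $\int\psi(r)r^{n-1}dr=0$ and $\int\psi(r)r^{n+2s-1}dr=-1$. Put $k(y)=a(y/|y|)\psi(|y|)$ and $k_R=R^{-n}k(\cdot/R)$. Then $k\in C_c^\alpha(B_1)$ is even and has mean zero. By Fubini's theorem, $Lv=\int_0^\infty R^{-2s}k_R*v\,\frac{dR}R$. Define
$$L_Tv=\int_0^TR^{-2s}\,k_R*v\,\frac{dR}R.$$
The distribution kernel of $L_T$ is supported in $B_T$ and agrees with that of $L$ near $0$. So $L_T$ acts on all distributions.

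Write $\|v\|_{(R)}=\|v(R\,\cdot)\|_{C^\sigma(B_1)}$, which is nondecreasing in $R$. By (C),
$$\|(k_R*v)(R\,\cdot)\|_{C^\kappa(B_1)}\le C\|v\|_{(2R)}.\tag{2.2}$$

We call $\Omega$ *normalized* if $\phi(0)=0$ and $\nabla\phi(0)=0$. At any $x_0\in\partial\Omega$ this is achieved by the shear
$$x\mapsto\big(x'-x_0',\ \nabla\rho(x_0)\cdot(x-x_0)\big).$$
The shear preserves $\rho$ and our class of operators, with controlled constants. The new symbol takes the value $A(\nabla\rho(x_0))$ at $(0,1)$.

## 3. One-dimensional profiles

Let $e_z(\tau)=\tau_+^z/\Gamma(1+z)$. This is an entire family of distributions, with $e_z'=e_{z-1}$ and $e_z*e_w=e_{z+w+1}$. For $j\in J$ and $m\in\mathbb Z$ let
$$E_{j,m}=\operatorname{span}\{\partial_z^le_z:\ z=(2j+1)s+m,\ 0\le l\le l_j\}.$$
We call its elements *profiles of degree $z$*. The space is dilation invariant. For $m\ge0$ it is spanned by $\tau_+^z(\log\tau)^l$, $l\le l_j$.

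For $e\in E_{j,m}$ and $i\in\mathbb Z$, let $e^{(i)}\in E_{j,m-i}$ be the $i$-th derivative. When $i<0$ this means the primitive supported in $[0,\infty)$. Define a linear map $e\mapsto\tilde e$ by
$$\partial_z^le_z\longmapsto\partial_z^l\big(S(z)e_{z-2s}\big),\qquad S(z)=\frac{\sin\pi(z-s)}{\sin\pi(z-2s)}.$$
Since $(2j-1)s\notin\mathbb Z$, no pole of $S$ occurs. Since $S$ has period one, the map commutes with $e\mapsto e^{(i)}$.

Let $G_0$ be the convolution kernel of $(-\partial_\tau^2)^s$, and let $G_i$ be a fixed $i$-th primitive of $G_0$. Fix $\eta\in C_c^\infty(\mathbb R)$ equal to one near $[-1,1]$.

**Lemma 4.**

*(a) The map $e\mapsto\tilde e$ annihilates $E_{0,m}$. For $j\geq1$ it maps $E_{j,m}$ onto $E_{j-1,m}$, and it multiplies the coefficient of the highest $z$-derivative by $M_j$.*

*(b) If $e$ is a profile and $N>\deg e$ is a positive integer, then $(-\partial^2)^{N+s}e=(-\partial^2)^N\tilde e$ on $(0,\infty)$.*

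*(c) For $i\geq 0$, the restriction of $(\eta G_i)*e-\tilde e^{(-i)}$ to $(0,\infty)$ is smooth up to $0$.*

*(d) Let $v$ be continuous, zero for $\tau\le0$, and $O(\tau^b)$ at infinity. Suppose $(-\partial^2)^{N+s}v=0$ on $(0,\infty)$ for an integer $N>b$. Then $v$ is a finite combination of the $e_{s+m}$, $m\ge0$.*

*Proof.* (a) At $z=(2j+1)s+m$ we have $S(z)=\sin(2j\pi s)/\sin((2j-1)\pi s)$, which vanishes for $j=0$. Let $j\ge1$. If $2js\notin\mathbb Z$, then $S(z)\ne0$ and $l_j=l_{j-1}$. Otherwise $S(z)=0$, $S'(z)=-\pi/\sin\pi s$ and $l_j=l_{j-1}+1$. In both cases the claim follows from Leibniz' rule.

(b) Let $D_+^\theta$ be convolution with $e_{-1-\theta}$, and let $D_-^\theta$ be convolution with its reflection. Their symbols are $(\pm i\xi)^\theta$, so $(-\partial^2)^{N+s}=D_-^{N+s}D_+^{N+s}$. For $\theta\geq N$ the kernels are $O(|\tau|^{-1-N})$ at infinity. Hence these convolutions are defined and associative on distributions of growth less than $N$.

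We have $D_+^\theta e_z=e_{z-\theta}$. The Beta integral and the reflection formula give
$$D_-^\theta e_w=\frac{\sin\pi w}{\sin\pi(w-\theta)}\,e_{w-\theta}\quad\text{on }(0,\infty),\qquad w<\theta,\quad w-\theta\notin\mathbb Z.$$
Thus $(-\partial^2)^{N+s}e_z=(-1)^NS(z)e_{z-2s-2N}$ on $(0,\infty)$. Differentiate in $z$.

(c) Take $N$ large. The distribution $(-1)^N(\eta G_i)^{(2N+i)}$ differs from the kernel of $(-\partial^2)^{N+s}$ by a smooth function which, with all its derivatives, is $O(|\tau|^{-1-2s-2N})$. By (b), the derivative of order $2N+i$ of $(\eta G_i)*e-\tilde e^{(-i)}$ is smooth up to $0$. Integrate.

(d) The distribution $w=D_+^{N+s}v$ is supported in $[0,\infty)$, while $D_-^{N+s}w$ is supported in $(-\infty,0]$. Applying $D_-^{N+1-s}$ shows that $w^{(2N+1)}$ is supported in $(-\infty,0]$, hence at $0$. Therefore $v=e_{3N+s}*w^{(2N+1)}$ is a finite combination of the $e_{s+m}$, $m\in\mathbb Z$. Continuity excludes $m<0$. ∎

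## 4. The operator on model functions

A *model function* is $x'^\mu e(\rho(x))$ with $e\in E_{j,m}$ and $m\ge0$. Its degree is $|\mu|+\deg e$. By (1.3), this degree never equals $b$ or $\gamma$. We use two spaces:

- $\mathcal V$ is spanned by the model functions of degree less than $b$.
- $\mathcal W$ is spanned, on $\Omega$, by the model functions and the polynomials in $(x',\rho)$ of degree less than $\gamma$.

In the coordinates $(x',\rho)$ these are fixed finite-dimensional spaces of locally bounded functions. They are invariant under dilations and under translations in $x'$. Let $|V|$ and $|W|$ denote the size of the coefficients. Let $c_j(V)$ be $\Gamma(1+(2j+1)s)$ times the coefficient of $\rho^{(2j+1)s}(\log\rho)^{l_j}$ in $V$, and define $c_j(W)$ likewise.

We say that $g$ *has the expansion* $W\in\mathcal W$, *with constant* $M$, if $W$ has coefficients of size at most $M$ and
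$$|g(x)-W(x)|\le M|x|^\gamma\quad\text{in }\Omega\cap B_1.$$
The expansion is unique. Taylor's formula, followed by the substitution $x_n=\rho+\phi(x')$, gives the following.

**(T)** Let $\theta\in\{\gamma,\kappa\}$ and $r\le1$. If $\|g\|_{C^\theta(\overline\Omega\cap B_r)}\le M$, there is a polynomial $W\in\mathcal W$ in $(x',\rho)$ with coefficients at most $CM$ and $|g-W|\le CM|x|^\theta$ in $\Omega\cap B_r$.

**Proposition 5.** *Let $\Omega$ be normalized and $V\in\mathcal V$. Then $L_1V$ has an expansion $W$ with constant $C|V|$. Moreover,*
$$c_{j-1}(W)=A(0,1)\,M_j\,c_j(V)\qquad(j\in J,\ 0<2sj<\beta).\tag{4.1}$$

*Proof.* It suffices to treat $F=x'^\mu e(\rho)$, with $z=\deg e$ and $|\mu|+z<b$. Let $P$ be the Taylor polynomial of $\phi$ of degree $\lfloor1+\beta\rfloor$. It vanishes to second order at $0$. Consider the formal series
$$\sum_{i\ge0}\frac{(-P(x'))^i}{i!}\,x'^\mu e^{(i)}(x_n).\tag{4.2}$$
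Its terms are multiples of $x'^\omega e^{(i)}(x_n)$ with $|\omega|\ge2i$. Such a term has degree $|\omega|+z-i\neq b$. Let $F_0$ be the sum of the terms of degree less than $b$. These satisfy $|\omega|-i<\beta$, and hence
$$i<\beta,\qquad|\omega|<2\beta<1+2s+\alpha.\tag{4.3}$$
We first work in the cone $\mathcal C=\{|x'|<x_n<r_0\}$, with $r_0$ small.

**Step 1: $L_1(F-F_0)$ is a polynomial plus $O(|x|^\gamma)$ in $\mathcal C$.**

For $R\le1$ put $h=\phi(R\,\cdot)/R$, $h_0=P(R\,\cdot)/R$ and $\bar e=R^{|\mu|}e(R\,\cdot)$. The profile $\bar e$ has coefficients $O(R^s)$, because logarithms occur only when $z>s$. On any fixed ball,
$$\delta:=\|h\|_{C^{1+\beta}}\le CR^{\min\{1,\beta\}},\qquad\delta^{\bar\beta}\le CR^\beta,\qquad\|h-h_0\|_{C^{1+\beta}}\le CR^\beta.$$
For a function $\Psi$ of one variable, set
$$\mathcal R\Psi(X)=\Psi(X_n-h(X'))-\sum_{i<\bar\beta}\frac{(-h(X'))^i}{i!}\Psi^{(i)}(X_n).$$
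We claim that, locally,
$$\|\mathcal R\Psi\|_{C^\kappa}\le C\delta^{\bar\beta}\|\Psi\|_{C^{\kappa+\bar\beta}}.\tag{4.4}$$

If $\bar\beta=1$, this follows from $\mathcal R\Psi=-h\int_0^1\Psi'(X_n-\theta h)\,d\theta$. Otherwise let $i_0=\lfloor\beta\rfloor$. Then $\mathcal R\Psi$ is $(-h)^{i_0}/i_0!$ times an average over $\theta\in[0,1]$ of $\Psi^{(i_0)}(X_n-\theta h)-\Psi^{(i_0)}(X_n)$. The map $g\mapsto g(X_n-\theta h)-g(X_n)$ has norm at most $C$ from $C^\kappa$ to $C^\kappa$, and at most $C\delta$ from $C^{\kappa+1}$ to $C^\kappa$. Mollifying $g$ at scale $\delta$ shows that its norm from $C^{\kappa+\beta-i_0}$ to $C^\kappa$ is at most $C\delta^{\beta-i_0}$. This proves (4.4).

By the definition of $F_0$,
$$(F-F_0)(RX)=X'^\mu\,\mathcal R\bar e+X'^\mu\sum_{i<\bar\beta}\frac{(-h)^i-(-h_0)^i}{i!}\,\bar e^{(i)}(X_n)+F_1(RX).\tag{4.5}$$
Here $F_1$ is the finite sum of the terms of (4.2) with $i<\bar\beta$ and degree greater than $b$.

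Convolve (4.5) with $k$, integrating first in the last variable. By (C) and (2.1), the functions $\Psi_{Y'}=k(Y',\cdot)*\bar e$ are $O(R^s)$ in $C^{\kappa+\bar\beta}_{\rm loc}$, uniformly in $Y'$. The first term of (4.5) gives
$$\int(X'-Y')^\mu\,(\mathcal R\Psi_{Y'})(X'-Y',X_n)\,dY'.$$
This is $O(R^b)$ in $C^\kappa(B_3)$ by (4.4). The other terms are sums of products of a function of $X'$ that is $O(R^b)$ in $C^{1+\beta}$ and a fixed profile of degree greater than $s-\bar\beta$. So (C) applies to them directly. We conclude that $g_R=R^{-2s}k_R*(F-F_0)$ satisfies
$$\|g_R(R\,\cdot)\|_{C^\kappa(B_3)}\le CR^\gamma.\tag{4.6}$$

Let $x\in\mathcal C$ and $r=x_n$. Use (4.5) with $R=r$ on $B_{1/2}(x/r)$, where all profiles are evaluated away from $0$. It shows that $(F-F_0)(r\,\cdot)$ is $O(r^b)$ in $C^{1+\beta}$ there. Since $1+\beta>2s$, we get $|L_{r/2}(F-F_0)(x)|\le Cr^\gamma$.

Let $P_R$ be the Taylor polynomial of $g_R$ at $0$ of degree $\lfloor\gamma\rfloor$. By (4.6), its coefficients of order $i$ are $O(R^{\gamma-i})$. Hence $P_*=\int_0^1P_R\,\frac{dR}R$ is a polynomial with bounded coefficients, and
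$$|L_1(F-F_0)(x)-P_*(x)|\le Cr^\gamma+\int_0^{r/2}|P_R(x)|\frac{dR}R+C\int_{r/2}^1R^\gamma\Big(\frac rR\Big)^\kappa\frac{dR}R\le Cr^\gamma.$$

**Step 2: computation of $L_1F_0$.**

For $|\nu|<2\beta$ put
$$k^\nu(\tau)=\int(-y')^\nu k(y',\tau)\,dy',\qquad H_\nu=\int_0^1R^{|\nu|-2s-1}k^\nu(\cdot/R)\,\frac{dR}R.$$
The function $k^\nu\in C_c^\alpha$ has parity $(-1)^{|\nu|}$, and $k^0$ has mean zero. So the integral converges in distributions. Expanding $(x'-y')^\omega$ gives, for $|\omega|<2\beta$ and any profile $w$,
$$L_1\big(x'^\omega w(x_n)\big)=\sum_\nu\frac{\partial^\nu x'^\omega}{\nu!}\,(H_\nu*w)(x_n).$$

Let $P_\nu$ be the Taylor polynomial of $k^\nu$ at $0$ of degree $\lfloor\alpha\rfloor$, with $P_\nu=0$ if $\alpha=0$. By (4.3),
$$Z_\nu=\int_1^\infty R^{|\nu|-2s-1}(k^\nu-P_\nu)(\cdot/R)\,\frac{dR}R$$
converges in $C^\alpha_{\rm loc}$ and is $O(|\tau|^\alpha)$.

A change of variables shows that $H_\nu+Z_\nu$ is homogeneous of degree $|\nu|-2s-1$ modulo polynomials. It has parity $(-1)^{|\nu|}$. So, away from $0$, its Fourier transform equals $A_\nu|\xi|^{2s}(i\xi)^{-|\nu|}$ for some constant $A_\nu$. Thus $H_\nu+Z_\nu$ is $A_\nu G_{|\nu|}$ plus a polynomial of bounded degree. These distributions lie in a fixed finite-dimensional space, so all coefficients are bounded by $C\|a\|_{C^\alpha}$. Multiplying by $\eta$, we obtain
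$$H_\nu-A_\nu\,\eta G_{|\nu|}\in C_c^\alpha(\mathbb R),\quad\text{with bounded norm.}\tag{4.7}$$
Also $A_0=A(0,1)$, because $L$ acts on functions of $x_n$ as $A(0,1)(-\partial^2)^s$.

Define
$$\mathcal L\big(x'^\omega w(x_n)\big)=\sum_{|\nu|<2\beta}\frac{A_\nu}{\nu!}\,\partial^\nu x'^\omega\ \tilde w^{(-|\nu|)}(x_n).$$
The profiles in $F_0$ have degree greater than $s-\bar\beta$. By (4.7), Lemma 4(c) and (C), the difference $L_1F_0-\mathcal LF_0$ is therefore bounded in $C^\kappa(B_1\cap\{x_n>0\})$.

**Step 3: return to the curved coordinates.**

Put
$$W^*=\sum_{|\nu|<2\beta}\frac{A_\nu}{\nu!}\,\partial_{x'}^\nu\Big[x'^\mu\,\tilde e^{(-|\nu|)}\big(x_n-P(x')\big)\Big].$$
In $\mathcal C$ we have $|P|\le Cx_n^2\le x_n/2$. So the bracket can be Taylor expanded in powers of $P$ to any order, together with its $x'$-derivatives. Since $e\mapsto\tilde e$ commutes with differentiation, the resulting asymptotic series for $W^*$ is $\mathcal L$ applied term by term to (4.2). The operator $\mathcal L$ lowers degrees by exactly $2s$. Hence $W^*=\mathcal LF_0+O(|x|^\gamma)$ in $\mathcal C$.

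Each $x'$-derivative in $W^*$ differentiates the profile at most once. So $W^*$ is a combination of terms $x'^\omega\tilde e^{(-i)}(x_n-P)$ with $i\ge0$. By Lemma 4(a), replacing $x_n-P$ by $\rho$ turns them into model functions. This replacement costs $O(|x|^\beta)$ in $\mathcal C$. Discard the terms of degree greater than $\gamma$, and use Steps 1 and 2 together with (T). We obtain $W\in\mathcal W$, with bounded coefficients, such that
$$|L_1F-W|\le C|x|^\gamma\quad\text{in }\mathcal C.\tag{4.8}$$

We now check (4.1). Since $\nabla P(0)=0$, on the axis $x'=0$ the function $W^*$ equals $\delta_{\mu,0}A_0\tilde e$ plus a combination of the $\tilde e^{(-i)}$ with $i\ge1$. Profiles in $E_{j',m}$ with $m\ge1$ contribute to no $c_j$. Indeed, $(2j'+1)s+m=(2j+1)s$ with $j,j'\in J$ forces $s=p/q$ with $q$ even and $l_{j'}<l_j$. Polynomials do not contribute to $c_{j-1}$, because $(2j-1)s\notin\mathbb Z$. So (4.1) follows from Lemma 4(a).

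**Step 4: removal of the cone.**

Apply (4.8), after a shear, at another boundary point $x_1$. The truncated operators in the two coordinate systems differ by convolution with a $C_c^\alpha$ function. Since $F\in C^s_{\rm loc}$, this difference maps $F$ into $C^\kappa_{\rm loc}$. Hence there is $W_{x_1}\in\mathcal W$, with bounded coefficients, such that
$$|L_1F-W_{x_1}|(y)\le C|y-x_1|^\gamma\qquad\text{if }2|y'-x_1'|<\rho(y)<r_0/2.$$

Let $x\in\Omega$ with $r=|x|$ small, and take $x_1=(x',\phi(x'))$. The cones at $0$ and at $x_1$ both contain $\{|y'|<r,\ 4r<\rho(y)<5r\}$. So $|W-W_{x_1}|\le Cr^\gamma$ on this set. Because $\mathcal W$ is finite-dimensional and dilation invariant, the same bound holds on $\{|y'|\le r,\ 0<\rho(y)<5r\}$, which contains $x$. Since $x$ lies in the cone at $x_1$, we get $|L_1F-W|(x)\le Cr^\gamma$.

When $|x|$ is not small, we only need $L_1F(x)$ to be bounded. This follows from the estimate at $x_1$ if $\rho(x)<r_0/2$, and from the $C^{1+\beta}$ regularity of $F$ near $x$ otherwise. ∎

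## 5. The elliptic expansion

In this section $\Omega$ is normalized.

**Lemma 6.** *Let $v\in C(B_2)$ vanish outside $\Omega$, with $|v|\le1$. Suppose $|L_1v-W|\le1$ in $\Omega\cap B_1$ for some $W\in\mathcal W$. Then $|W|+\|v\|_{C^s(B_{1/2})}\le C$.*

*Proof.* Test the inequality against finitely many functions $\varphi(x',\rho)$, with $\varphi$ smooth, that are supported in $\Omega\cap B_1$ and dual to a basis of $\mathcal W$. They are bounded in $C^{1+\beta}$, so their images under $L_1$ are bounded. This bounds the coefficients of $W$. Now apply (E) to $v\mathbf 1_{B_2}$. ∎

For the next lemma let $\Omega=\{x_n>0\}$. For $\theta\le b$, let $\mathcal S_\theta$ be the space of functions $v$ that vanish for $x_n\le0$, satisfy $\|v\|_{(T)}=O(T^\theta)$ as $T\to\infty$, and satisfy
$$\lim_{T\to\infty}\langle L_Tv,\varphi\rangle=0\quad\text{for all }\varphi\in C_c^\infty(\Omega)\text{ orthogonal to }\mathcal W.\tag{5.1}$$

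**Lemma 7 (Liouville theorem).** $\mathcal S_b=\mathcal V$.

*Proof.* Let $V\in\mathcal V$. The coefficients of $V(T\,\cdot)$ are $o(T^b)$. Proposition 5 applied to $V(T\,\cdot)$ shows that $L_TV$ differs from an element of $\mathcal W$ by $o(1)|x|^\gamma$. So $\mathcal V\subset\mathcal S_b$.

*Tangential variables.* Let $v\in\mathcal S_\theta$, and let $P_R$ be the Taylor polynomial of $k_R*v$ at $0$ of degree $\lfloor\gamma\rfloor$. By (2.2), the function
$$g_T=-\int_T^\infty R^{-2s}(k_R*v-P_R)\,\frac{dR}R$$
is $O(T^{\theta-2s})$ in $B_T$. By (5.1), $L_Tv-g_T$ agrees in $\Omega\cap B_T$ with an element of $\mathcal W$. Lemma 6 then gives $\|v(T\,\cdot)\|_{C^s(B_{1/2})}=O(T^\theta)$.

Consequently $v(\cdot+h)-v\in\mathcal S_{\theta-(s-\sigma)}$ whenever $h_n=0$. Since $\mathcal S_\theta=\{0\}$ for $\theta<0$, all tangential differences of sufficiently high order vanish. So every $v\in\mathcal S_b$ is a finite sum
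$$v=\sum_\mu x'^\mu v_\mu(x_n),\qquad|v_\mu(\tau)|\le C(1+|\tau|)^{b-|\mu|}.$$

*Normal variable.* Take $\mu$ of maximal length in this sum. Then $w=v_\mu$ is a multiple of an iterated tangential difference of $v$, so $w\in\mathcal S_b$. On functions of $x_n$, the kernel of $L_T$ is $T^{-1-2s}H_0(\cdot/T)$. By (4.7),
$$H_0=A_0G_0+Z+A_0(\eta-1)G_0,\qquad Z\in C_c^\alpha.$$

Fix an integer $N>b$, and pair $L_Tw$ with $(-\partial^2)^N\varphi$, where $\varphi\in C_c^\infty(0,\infty)$. The term $Z$ contributes $O(T^{\gamma-\kappa})$, by (C) and Taylor's formula. The last term is smooth and contributes $O(T^{\gamma-2N})$ after integration by parts. The pairing therefore tends to $A_0\langle(-\partial^2)^{N+s}w,\varphi\rangle$.

Let $\mathcal W^1$ consist of the elements of $\mathcal W$ independent of $x'$. If $\varphi^{(2N)}\perp\mathcal W^1$, then the product of $\varphi^{(2N)}(x_n)$ with any test function of $x'$ is orthogonal to $\mathcal W$. So the limit above vanishes by (5.1). It follows that
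$$(-\partial^2)^{N+s}w=(-\partial^2)^NW\quad\text{on }(0,\infty),\qquad\text{for some }W\in\mathcal W^1.$$

If $j\in J$ and $j+1\notin J$, then $(2j+1)s=p$, so the profiles in $E_{j,m}$ are polynomials on $(0,\infty)$. Together with Lemma 4(a), this shows that $W$ equals $\tilde e$ plus a polynomial of degree less than $\gamma$, where $e$ is a sum of profiles with $m\ge0$ and degree less than $b$.

By Lemma 4(b) and (d), $w-e$ is a combination of the $e_{s+m}$, $m\geq 0$. The growth bound on $v_\mu$ and (1.3) now give $x'^\mu v_\mu\in\mathcal V$. Subtract this function from $v$ and repeat. ∎

**Proposition 8.** *Let $u$ vanish in $B_2\setminus\Omega$, with $\|u\|_{(2)}\le1$. Suppose $L_1u$ has an expansion $W$ with constant $1$. Then there is $V\in\mathcal V$, with $|V|\le C$, such that for $0<r\le1$*
$$\|u-V\|_{(2r)}\le Cr^b,\qquad|L_r(u-V)|\le Cr^\gamma\ \text{ in }\Omega\cap B_r,\tag{5.2}$$
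*and*
$$|u-V|\le C\rho^s|x|^\beta\ \text{ in }\Omega\cap B_{1/4}.\tag{5.3}$$
*Moreover, $V$ and $W$ satisfy (4.1).*

*Proof.* Fix $b'<b$ larger than all degrees occurring in $\mathcal V$. Finite dimensionality and dilation invariance give, for $V\in\mathcal V$ and $r\le R\le2$,
$$\|V\|_{(R)}\le C(R/r)^{b'}\|V\|_{(r)},\qquad|V|\le Cr^{-b'}\|V\|_{(r)}.$$
Let $V_r$ minimize $\|u-V\|_{(r)}$ over $\mathcal V$, and put
$$\Theta(r)=1+\sup_{r\le R\le2}R^{-b}\|u-V_R\|_{(R)}\le Cr^{-b}.$$
For $r\le R$ we have $\|V_r-V_R\|_{(r)}\le2\Theta(R)R^b$. Summing over dyadic scales gives
$$\|u-V_r\|_{(R)}\le C\Theta(r)R^b,\qquad|V_r|\le C\sum_{r\le2^{-m}\le2}\Theta(2^{-m})\,2^{-m(b-b')}.\tag{5.4}$$

Put $w=u-V_r$. For $r\le T\le1$,
$$L_Tw=L_1u-L_1V_r-\int_T^1R^{-2s}k_R*w\,\frac{dR}R.\tag{5.5}$$
By (2.2) and (5.4), the integral has $C^\kappa(B_T)$ norm at most $C\Theta(r)T^{\gamma-\kappa}$. By Proposition 5 and (T), there is $W_T\in\mathcal W$ with
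$$|L_Tw-W_T|\le C(1+|V_r|)\,|x|^\gamma+C\Theta(r)T^{\gamma-\kappa}|x|^\kappa\quad\text{in }\Omega\cap B_T.\tag{5.6}$$

We claim that $\Theta\le C$. Otherwise there are data $(a_i,\phi_i,u_i)$ satisfying the hypotheses uniformly, and radii $r_i$, such that
$$\Theta_i:=\Theta_i(r_i)\to\infty,\qquad\|u_i-V_{r_i}\|_{(r_i)}\ge\tfrac12\Theta_ir_i^b.$$
Then $r_i\to0$. By (5.4),
$$|V_{r_i}|/\Theta_i\le C\sum_{m\ge-1}\min\{1,C2^{mb}/\Theta_i\}\,2^{-m(b-b')}\to0.$$

Define $v_i=(u_i-V_{r_i})(r_i\,\cdot)/(\Theta_ir_i^b)$. The domains $\Omega_i/r_i$ converge to the half-space. For $1\le T\le1/r_i$ we have $\|v_i\|_{(2T)}\le CT^b$. With the operator and the spaces belonging to the rescaled data, (5.6) becomes
$$|L_Tv_i-W_{i,T}|\le o(1)|x|^\gamma+CT^{\gamma-\kappa}|x|^\kappa\quad\text{in }(\Omega_i/r_i)\cap B_T.$$
By Lemma 6, the $v_i$ are bounded in $C^s_{\rm loc}$, and the $W_{i,T}$ have bounded coefficients for each fixed $T$.

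Pass to a subsequence along which $v_i\to v$ in $C^\sigma_{\rm loc}$ and $a_i$ converges weakly-$*$ in $L^\infty$. The last inequality passes to the limit against test functions. Since $\kappa>\gamma$, we get $v\in\mathcal S_b$, and so $v\in\mathcal V$ by Lemma 7. But each $v_i$ has distance at least $\frac12$ in $C^\sigma(B_1)$ from its model space, and these spaces converge to the flat one. This contradiction proves the claim.

The dyadic estimates now show that $V_r$ converges as $r\to0$ to some $V$, with $|V|\le C$ and $\|u-V\|_{(R)}\le CR^b$ for $R\le 2$. Hence (5.5) and (5.6) hold for $w=u-V$ and every $T\le1$, with $\Theta$ replaced by a constant. Lemma 6 at scale $T$ gives the second bound in (5.2), and also $[w]_{C^s(B_{T/2})}\le CT^\beta$. The latter implies (5.3).

Finally, (5.2), (5.5) and (T) show that $L_1u-L_1V$ is within $CT^\gamma$, on $\Omega\cap B_T$, of a polynomial in $\mathcal W$. Letting $T\to0$, we see that the expansions of $L_1u$ and $L_1V$ differ by a polynomial. So (4.1) follows from Proposition 5. ∎

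## 6. The parabolic equation

### Proof of Theorem 1

Assume $C_0=1$. Write $\delta_hw(t)=w(t)-w(t-h)$, and fix an integer $N>1+b/2s$. We use the standard fact that, for noninteger $\theta<N$, a bounded Banach-space-valued function is $C^\theta$ exactly when $\delta_h^Nw=O(h^\theta)$.

**Step 1: regularity in time.**

Applying (P) to $u$ and to $\delta_h^Nu$ shows that $u$ is bounded in $C_t^{\gamma/2s}C_x^s$ on compact subsets of $Q_1$. Let $\chi$ be smooth, compactly supported in $Q_1$, and equal to one on $[-\frac34,0]\times B_{3/4}$. Then $v=\chi u$ vanishes outside $\Omega$ and solves $\partial_tv+Lv=g$ in $(-\infty,0]\times\Omega$, where
$$g=\chi f+u\,\partial_t\chi+\mathrm{p.v.}\int\big(\chi(t,x)-\chi(t,y)\big)u(t,y)K(x-y)\,dy.$$
Since $1+s>2s$, the integral is controlled by the local $C^s_x$ norm and the global $L^\infty_x$ norm of $u$. Hence $\|g\|_{C_t^{\gamma/2s}L_x^\infty}\le C$.

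Let $\omega(h)=\|\delta_h^Nv\|_\infty$. For a large constant $D$, apply (P) to $\delta_h^Nv$ on cylinders of time length $Dh\le1$. This gives
$$\|\delta_h^{N+1}v\|_\infty\le CD^{-1/2}\big(\omega(h)+Dh^{b/2s}\big).$$
The identity $\delta_{2h}=\delta_h(2-\delta_h)$ gives
$$2^N\omega(h)\le\omega(2h)+C_N\|\delta_h^{N+1}v\|_\infty.$$
Fixing $D$ large, we obtain $2^{N-1}\omega(h)\le\omega(2h)+Ch^{b/2s}$ for $h\le 1/D$. Since $N-1>b/2s$, iteration yields $\omega(h)\le Ch^{b/2s}$. Thus $\|v\|_{C_t^{b/2s}L^\infty_x}\le C$.

**Step 2: first estimates in space.**

Take $\zeta\in C_c^\infty(0,1)$ with integral one and vanishing moments of orders $1,\dots,N$. Let $v^R$ be the convolution in time of $v$ with $R^{-2s}\zeta(\cdot/R^{2s})$. It uses only past values of $v$. Put $v_1=v^1$ and $v_R=v^R-v^{2R}$ for $R=\frac12,\frac14,\dots$, so that $v=\sum_Rv_R$.

By Step 1 and the equation, for each $i\ge0$,
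$$\|\partial_t^iv_R\|_\infty\le CR^{b-2si},\qquad|L\partial_t^iv_R|\le CR^{\gamma-2si}\ \text{ in }\Omega.$$
Apply (E) at scale $R$, at each fixed time. For $\varepsilon<s$ and $x_0\in\partial\Omega$,
$$[\partial_t^iv_R]_{C^s_x}+\|\partial_t^iv_R/\rho^s\|_\infty\le CR^{\beta-2si},$$
$$\Big|\frac{\partial_t^iv_R}{\rho^s}(x)-\frac{\partial_t^iv_R}{\rho^s}(x_0)\Big|\le CR^{\beta-2si}\min\{1,(|x-x_0|/R)^\varepsilon\}.$$

Put $b_i=b-2si$. By (1.3), $b_i\notin\{0,s\}$. Summing over $R$ gives $\|v/\rho^s\|_{C_t^{\beta/2s}L_x^\infty}\le C$ and
$$\|\partial_t^iv\|_{L^\infty_tC_x^{\min\{s,b_i\}}}\le C\qquad\text{if }b_i>0,\tag{6.1}$$
$$\Big|\frac{\partial_t^iv}{\rho^s}(x)-\frac{\partial_t^iv}{\rho^s}(x_0)\Big|\le C|x-x_0|^{b_i-s}\qquad\text{if }s<b_i<2s.\tag{6.2}$$
This proves (a).

**Step 3: descending induction on time derivatives.**

Fix $t_0\in(-\frac12,0]$ and $x_0\in\partial\Omega\cap B_{5/8}$, and shear so that $x_0=0$ and $\Omega$ is normalized. Let $u_i=\partial_t^iu(t_0,\cdot)$. We claim that, whenever $b_i>0$, there is a bounded combination $V^i$ of model functions of degree less than $b_i$ such that, in $\Omega$ near $0$,
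$$|u_i-V^i|\le C|x|^{b_i},\qquad\text{and}\qquad|u_i-V^i|\le C\rho^s|x|^{b_i-s}\ \text{ if }b_i>s.\tag{6.3}$$

For the largest such $i$ we have $b_i<2s$. The claim then follows from (6.1) with $V^i=0$, or from (6.2) with $V^i$ a multiple of $\rho_+^s$.

Suppose the claim holds for $i+1$, and put $\gamma_i=\gamma-2si=b_{i+1}>0$. Conditions (1.3) and (1.4) hold with $\gamma_i$ in place of $\gamma$. For a small fixed $r_1$, the differentiated equation reads
$$L_{r_1}u_i=\partial_t^if(t_0,\cdot)-u_{i+1}-\int_{r_1}^\infty R^{-2s}k_R*u_i\,\frac{dR}R.$$
The integral is bounded in $C^{\gamma_i}$ by (C). For $i=0$ this uses $u_0\in C^{(\gamma-\alpha)_+}(\mathbb R^n)$. For $i\ge1$ it uses $u_i\in L^\infty(\mathbb R^n)$ and $\alpha>\gamma-s>\gamma_i$.

So the right-hand side has an expansion of order $\gamma_i$, equal to $-V^{i+1}$ plus a polynomial. Also $u_i\in C^s$ near $0$, by (6.1). Proposition 8, rescaled by $r_1$, proves (6.3). It also gives
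$$A(\nabla\rho(x_0))\,M_j\,c_j(V^i)=-c_{j-1}(V^{i+1})\qquad(j\in J\setminus\{0\},\ 2s(i+j)<\beta).\tag{6.4}$$

Finally, (a) and Taylor's formula in time give
$$U(t,x)=\sum_{2si<\beta}\frac{(t-t_0)^i}{i!}\,\frac{u_i(x)}{\rho^s(x)}+O(|t-t_0|^{\beta/2s}).$$
Replacing $u_i$ by $V^i$ and using (6.3) proves (b) for $x$ near $x_0$. For other $x$ the estimate holds because $U$ and $\Pi$ are bounded. Iterating (6.4), and using $c_0(V^j)=\Gamma(1+s)\,\partial_t^jU(t_0,x_0)$, proves (c). ∎

### Proof of Corollary 2

Since $\rho/d$ is positive and $C^\beta$, we may work with $U$.

**(i) and (ii).** Assume $C_0=1$, and that $\gamma<s$ or $s\ne\frac12$. Put $\theta=\min\{\beta,2s\}$, which is not an integer. Fix a time and a point $x$ near the boundary, and let $r=d(x)$. Let $V=V^0$ be the function from Step 3 at a nearest boundary point. By (5.2) and the interior part of (E),
$$\|(u-V)(x+r\,\cdot)\|_{C^\theta(B_{1/2})}\le Cr^b.$$
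Therefore $[(u-V)/\rho^s]_{C^\theta(B_{r/2}(x))}\le Cr^{\beta-\theta}\le C$.

The function $V/\rho^s$ is bounded in $C^\theta$. Indeed, its nonpolynomial terms have exponent at least $2s$, and when $s\ne\frac12$ its logarithmic terms have exponent at least $p>2s$. Hence $[U]_{C^\theta(B_{d(x)/2}(x))}\le C$ for all such $x$. Summing along chains of these balls, whose radii are geometric, gives $\|U\|_{L_t^\infty C_x^\theta(Q)}\le C$.

Together with Theorem 1(a), this proves (i) and the first statement of (ii). When $\beta>1$ in (i), the time regularity of $\nabla U$ follows by interpolation.

If $\gamma>s=\frac12$, Theorem 1(b) and (c) give, on the vertical line through $x_0$ at time $t_0$,
$$U=U(t_0,x_0)+\frac{2\,\partial_tU(t_0,x_0)}{3\pi A(\nabla\rho(x_0))}\,\rho\log\rho+O(\rho).$$
This proves the second statement of (ii).

**(iii).** Theorem 1 now applies for arbitrarily large $\beta$. Let $c_{w,l}(t_0,x_0')$ be the coefficient of $\rho^w(\log\rho)^l$ in $\Pi$. By uniqueness of expansions it does not depend on $\beta>w$.

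The expansions at two points at parabolic distance $r$ differ by $O(r^\beta)$ on a boundary cylinder of size $r$. Comparing coefficients shows that, at every point, $c_{w,l}$ is approximated by a polynomial in $(t,x')$ with uniform error $O(r^{\beta-w-1})$. Since $\beta$ is arbitrary, $c_{w,l}$ is smooth.

Each $\rho^{m+2sj}(\log\rho)^l$ is a monomial in $\rho$, $\rho^{2s}$ and, when $q$ is even, $\rho^p\log\rho$. In the latter case it equals $\rho^m(\rho^{2s})^{j-lq/2}(\rho^p\log\rho)^l$. By Borel's lemma there is a smooth function of $(t,x')$ and these quantities that differs from $U$ by $O(\rho^N)$ for every $N$.

For smooth kernels, the interior Schauder estimate [FR2, Section 2.4] reads
$$\|w\|_{C^{2s+\theta}(B_{1/2})}\le C\big(\|w\|_{L^\infty(\mathbb R^n)}+\|Lw\|_{C^\theta(B_1)}\big)$$
for noninteger exponents. Applying it repeatedly to $L\partial_t^iu=\partial_t^if-\partial_t^{i+1}u$ bounds each derivative of the remainder by a negative power of $\rho$. By interpolation, all derivatives of the remainder are $O(\rho^N)$ for every $N$. So the remainder is smooth and can be absorbed into $\Phi$. Since $\rho/d$ is smooth and positive, we may replace $\rho$ by $d$. ∎

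**Remark.** Theorem 1 applies to $e^{-\lambda_1t}\varphi_1(x)$, where $\varphi_1$ is the first Dirichlet eigenfunction of a bounded domain. By the Hopf lemma, $\partial_t^jU=(-\lambda_1)^jU\ne0$ on the boundary. So all the terms in Theorem 1(c), including the logarithms, do occur.

## 7. Proof of Theorem 3

Let $\vartheta=\min\{2,1+\beta\}$, so that $\vartheta>2s$, and let $\rho=x_2+|x_1|^\vartheta$. Take a bounded domain $\Omega$ that agrees with $\{\rho>0\}$ in $B_1$ and is smooth away from $0$. For small $\ell$ put $r=\ell^\vartheta$ and $\epsilon=r/\ell$. In both cases $\beta<1$ and $\beta>1$,
$$r^{\gamma-s}\ell^{2s}=\epsilon^{1+\alpha_*}.\tag{7.1}$$

Let $\varphi_0\in C_c^\infty(-1,1)$ be nonnegative with integral one. Put $\theta_m=(1,m)$ for $m\in\mathbb R$, and define
$$\mathcal M_mw(x)=\int_0^\infty\frac{2w(x)-w(x+y\theta_m)-w(x-y\theta_m)}{y^{1+2s}}\,dy,$$
$$L^\ell=(-\Delta)^s+\epsilon^\alpha\int\varphi_0(m/\epsilon)\,\mathcal M_m\,dm.$$
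The added kernel is $\epsilon^\alpha\varphi_0\big(y_2/(\epsilon y_1)\big)|y_1|^{-2-2s}$. It is even, homogeneous and nonnegative. On the unit circle it is smooth and bounded in $C^\alpha$.

By the maximum principle and (E), the $u_\ell$ are bounded in $C^s(\mathbb R^2)$, and the quotients $u_\ell/\rho^s$ are bounded and equicontinuous near $0$. Every operator in our class maps $(R^2-|x-x_c|^2)_+^s$ to a positive constant in $B_R(x_c)$, bounded in terms of $\Lambda$ [Ro, Section 5]. Comparison in an interior tangent ball gives $(u_\ell/\rho^s)(0)\ge c>0$. Since $\rho(\ell X_1,rX_2)=r\rho(X)$, along a subsequence
$$w_\ell(X):=r^{-s}u_\ell(\ell X_1,rX_2)\to c_*\,\rho_+^s(X)\quad\text{locally uniformly},\qquad c_*>0.\tag{7.2}$$

**Step 1: choice of a test function.** Put
$$\mathcal G(\tau)=2\int_0^\infty\big[\tau^s-(\tau+y^\vartheta)^s-1+(1+y^\vartheta)^s\big]\frac{dy}{y^{1+2s}}.$$
By scaling, $\mathcal G'(\tau)=c\,\tau^{s-1-2s/\vartheta}$ with $c>0$. Since $\vartheta\le2$, the function $\mathcal G$ is unbounded at $0$, so $\mathcal G\notin\mathcal W^1$. Choose $\varphi\in C_c^\infty(0,\infty)$ orthogonal to $\mathcal W^1$ with $\int\mathcal G\varphi\ne0$. In particular $\int\varphi=0$.

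Let $\Xi(X)=\varphi_0(X_1)\varphi(\rho(X))$, and define
$$\mathcal B(w)=\int\varphi_0(m)\int_0^\infty\Big[\int\big(2w(X)-w(X+y\theta_m)-w(X-y\theta_m)\big)\Xi(X)\,dX\Big]\frac{dy}{y^{1+2s}}\,dm.$$
For $w=w_\ell$, the bracket is $O(y^\vartheta)$ for small $y$, because $\Xi\in C^\vartheta$. It is $O(1)$ for large $y$, because $\int\Xi\,dX_2=0$ and $w_\ell$ has bounded $C^s$ seminorm in $X_2$. By (7.2) and dominated convergence,
$$\mathcal B(w_\ell)\to c_*\mathcal B(\rho_+^s).$$

Integrating first in $X_2$ and then in $y$, we can write $\mathcal B(\rho_+^s)$ as the average, against $\varphi_0(m)\varphi_0(X_1)$, of a continuous function of $(m,X_1)$. This function does not depend on $\varphi_0$, and its value at $(0,0)$ is $\int\mathcal G\varphi\neq0$. We fix $\varphi_0$ with support so small that $\mathcal B(\rho_+^s)\ne0$.

**Step 2: consequence of a uniform expansion.** Suppose the bounds in Theorem 1(b) held uniformly in $\ell$ at the boundary points near $0$. Let $\Xi_\ell(x)=\Xi(x_1/\ell,x_2/r)=\varphi_0(x_1/\ell)\varphi(\rho(x)/r)$. We claim that
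$$|\langle(-\Delta)^su_\ell,\Xi_\ell\rangle|\le C\ell\,r^{1+\gamma}.\tag{7.3}$$

A partition of unity in $x_1$ at scale $r$ splits $\Xi_\ell$ into $O(\ell/r)$ pieces. Each piece $\xi$ is supported in a ball $B_{Cr}(x_0)$ with $x_0\in\partial\Omega$, is bounded in $C^\vartheta$ after rescaling by $r$, and is orthogonal to $\mathcal W$. By assumption, $u_\ell=V+E$ near $x_0$, where $V\in\mathcal V$ has bounded coefficients and $|E|\le C|x-x_0|^b$.

Decompose $(-\Delta)^s$ as in Section 2, now with a smooth function $k$. For a small fixed $r_1$,
$$(-\Delta)^su_\ell=\big((-\Delta)^s-L_{r_1}\big)u_\ell+L_{r_1}V+L_rE+\int_r^{r_1}R^{-2s}k_R*E\,\frac{dR}R.$$
Each term contributes $O(r^{2+\gamma})$ when paired with $\xi$:

- The first is uniformly smooth, so (T) applies.
- The second is covered by Proposition 5.
- For the third, $|E|\le Cr^b$ on the support of $L_r\xi$, and $\|L_r\xi\|_{L^1}\le Cr^{2-2s}$.
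- The fourth has $C^\kappa(B_{Cr}(x_0))$ norm at most $Cr^{\gamma-\kappa}$, because $k$ is smooth. So (T) applies.

Summing over the pieces proves (7.3).

**Step 3: contradiction.** Test $L^\ell u_\ell=1$ against $\Xi_\ell$, which has integral zero. After a change of variables,
$$0=\langle(-\Delta)^su_\ell,\Xi_\ell\rangle+\ell r\,\epsilon^{1+\alpha}r^s\ell^{-2s}\,\mathcal B(w_\ell).$$
By (7.1) and (7.3), $|\mathcal B(w_\ell)|\le C\epsilon^{\alpha_*-\alpha}\to0$. This contradicts Step 1.

Finally, a uniform $C^\beta$ bound on $u_\ell/d^s$ would give uniform expansions by Taylor's formula. So no such bound holds. ∎
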